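\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\silt}{\mathsf{silt}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\newcommand{\stautilt}{\operatorname{s\tau\text{-}tilt}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\sh}[1]{\langle #1\rangle}

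\title[Blocks with $\tau$-tilting finite Brauer correspondents]{Brou\'e's conjecture for blocks of defect two with $\tau$-tilting finite Brauer correspondents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a block of a finite group with defect group $C_p\times C_p$, where $p\geq 5$. We prove that if the Brauer correspondent of $B$ is $\tau$-tilting finite, then the two blocks are derived equivalent, and $B$ has the same poset of support $\tau$-tilting modules as a Brauer tree algebra. We also determine when the hypothesis holds; the answer involves the K\"ulshammer--Puig class. The main tool is a theorem, valid in any rank, which lifts stable equivalences of Morita type to derived equivalences for truncated skew polynomial extensions.
\end{abstract}
\maketitle

\section{Introduction}

The support $\tau$-tilting modules of Adachi--Iyama--Reiten \cite{AIR} parametrize the two-term tilting complexes over a symmetric algebra. An algebra $\Lambda$ is called $\tau$-tilting finite if the poset $\stautilt\Lambda$ of its basic support $\tau$-tilting modules is finite. A principal reason for studying these posets over blocks of finite groups is Brou\'e's abelian defect group conjecture \cite{Br}, which predicts that a block with abelian defect group is derived equivalent to its Brauer correspondent.

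Let $k$ be an algebraically closed field of characteristic $p>0$. With this motivation, Koshio and Kozakai \cite{KK} showed that a block which covers a cyclic block of a normal subgroup of $p$-power index has the poset of that cyclic block. Hiramae and Kozakai then asked which subgroups control $\tau$-tilting finiteness of blocks. They settled the case of the following group algebras.

\begin{proposition}[\cite{HK}]\label{prop:HK}
Let $p$ be odd, and let an abelian $p'$-group $H$ act on an abelian $p$-group $P$. Then $k[P\rtimes H]$ is $\tau$-tilting finite if and only if $[P,H]$ is cyclic.
\end{proposition}

\noindent Here and below the trivial group counts as cyclic. These results describe posets, but they do not compare a block with its Brauer correspondent. We therefore consider the following question.

\begin{quote}
\emph{When is the Brauer correspondent of a block $\tau$-tilting finite, and does Brou\'e's conjecture hold in that case?}
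\end{quote}

To state our results, let $B$ be a block of $kG$ with abelian defect group $P$ and inertial quotient $E$. Its Brauer correspondent $b$ is Morita equivalent to a twisted group algebra $k_\alpha[P\rtimes E]$, where $\alpha\in H^2(E,k^\times)$ is the K\"ulshammer--Puig class. If $E$ is abelian, we write $Z(\alpha)$ for the subgroup of those elements of $E$ whose lifts are central in $k_\alpha E$. Its order is the number of simple $b$-modules. For an automorphism $\sigma$ of an algebra $N$, we write
\[
N[y;\sigma]/(y^m)=N\oplus Ny\oplus\dots\oplus Ny^{m-1},\qquad ya=\sigma(a)y\quad(a\in N).
\]

\begin{theorem}\label{thm:broue}
Let $p\geq5$, and let $B$ be a block with defect group $C_p\times C_p$. Suppose that its Brauer correspondent $b$ is $\tau$-tilting finite, with $e$ simple modules. Then the following hold.
\begin{enumerate}
\item The blocks $B$ and $b$ are derived equivalent.
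\item The block $B$ is Morita equivalent to $\Gamma_0[y;\sigma]/(y^p)$ for some Brauer tree algebra $\Gamma_0$ with $e$ edges and some $\sigma\in\Aut(\Gamma_0)$.
\item The posets of tilting complexes over $B$ and over $\Gamma_0$ are isomorphic, and so are $\stautilt B$ and $\stautilt\Gamma_0$. The block $B$ is tilting-discrete, and $\#\stautilt B=\binom{2e}{e}$.
\end{enumerate}
The same holds for $p=3$, unless $E$ is the dihedral group $D_8$ of order $8$ and $\alpha$ is nontrivial.
\end{theorem}

The hypothesis is made explicit by the next theorem. It shows that, for abelian $E$, the controlling subgroup is $[P,Z(\alpha)]$. This can be much smaller than the hyperfocal subgroup $[P,E]$.

\begin{theorem}\label{thm:class}
Let $p$ be odd, $P$ a nontrivial abelian $p$-group, $E$ a $p'$-subgroup of $\Aut(P)$, and $A=k_\alpha[P\rtimes E]$.
\begin{enumerate}
\item If $E$ is abelian, then $A$ is $\tau$-tilting finite if and only if $[P,Z(\alpha)]$ is cyclic.
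\item If $P=C_p\times C_p$ and $E$ is nonabelian, then $A$ is $\tau$-tilting finite if and only if $p=3$, $E\cong D_8$ and $\alpha$ is nontrivial.
\end{enumerate}
\end{theorem}

For instance, if $a,e\geq2$ and $ae$ divides $p-1$, then Theorem \ref{thm:broue} applies to $E=C_a\times C_{ae}$, acting diagonally, with a class $\alpha$ such that $Z(\alpha)=1\times C_e$. These blocks are wild, have several simple modules, and have noncyclic hyperfocal subgroup.

Rouquier has constructed a stable equivalence between $B$ and $b$ for blocks of defect two. Our task is to lift it. We call $\sigma$ \emph{toral} if it lies in a torus of the algebraic group $\Aut(N)$.

\begin{theorem}\label{thm:lift}
Let $N$ be a self-injective algebra, $\sigma$ a toral automorphism of $N$, and $m>1$ a power of $p$. Suppose that $\Lambda=N[y;\sigma]/(y^m)$ is indecomposable and symmetric. Then every stable equivalence of Morita type between $\Lambda$ and an indecomposable nonsimple symmetric algebra $\Gamma$ is induced by a derived equivalence.
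\end{theorem}

There is no restriction on the representation type of $N$. In particular we obtain the following in arbitrary rank.

\begin{corollary}\label{cor:rank}
Let $p$ be odd, and let $B$ be a block with noncyclic abelian defect group and abelian inertial quotient. Suppose that $b$ is $\tau$-tilting finite, with $e$ simple modules, and that $B$ and $b$ are stably equivalent of Morita type. Then assertions {\rm(1)} and {\rm(3)} of Theorem \ref{thm:broue} hold for some Brauer tree algebra $\Gamma_0$ with $e$ edges.
\end{corollary}

The closest earlier work concerns $e=1$. In defect two this case was studied in \cite{KL,BKL}, and Kessar \cite{Ke} proved the conjecture for it when $p=3$. Recently Jiang, Zhang and Zhou \cite{JZZ} proved the conjecture for all blocks with abelian defect group and one simple module, by a reduction to quasisimple groups. So the case $e=1$ of Theorem \ref{thm:broue} is not new. If $\alpha$ is trivial, then the blocks in Theorem \ref{thm:broue} have cyclic hyperfocal subgroup; for results on these see \cite{HZZ} and its references. To our knowledge the remaining cases are new. A proof of Alperin's weight conjecture, which gives the equality of the numbers of simple modules, has been announced in \cite{OA}. We use neither this nor the classification of finite simple groups.

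Lifting problems for stable equivalences have been studied for representation-finite self-injective algebras \cite{As}, Frobenius-finite algebras \cite{HX} and Brauer graph algebras \cite{LCLX}. We follow the strategy of Okuyama \cite{Ok} and Rickard \cite{Ri3}, which is to lift the images of the simple modules. The use of connected automorphism groups is due to Rouquier \cite{Ro2}, and was applied to blocks in \cite{Ke}. The main new step is Proposition \ref{prop:key}.

Our answer to the question is incomplete in two respects. In higher rank we treat only abelian $E$, and we do not construct the stable equivalence needed in Corollary \ref{cor:rank}. We also do not prove Brou\'e's conjecture in the exceptional case $p=3$ of Theorem \ref{thm:class}(2).

Throughout, algebras are finite dimensional over $k$, and modules are finitely generated left modules. We write $D^b(\Lambda)$ for the bounded derived category of $\Lambda$ and $\sHom$ for morphisms in a stable category. The twist of a module or complex $X$ by an automorphism $\gamma$ is denoted by ${}^\gamma X$; an element $a$ acts on it as $\gamma(a)$. A brick is a module with endomorphism ring $k$.

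Section \ref{sec:tau} treats silting complexes over truncated skew polynomial extensions. Section \ref{sec:mod} collects what we need about blocks, and proves the lemmas on graded modules. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:ex} contains two examples.

\section{Preliminaries for $\tau$-tilting theory}\label{sec:tau}

\subsection{Silting complexes}
A complex $U\in K^b(\proj\Lambda)$ is \emph{presilting} if $\Hom(U,U[i])=0$ for all $i>0$. It is \emph{silting} if moreover it generates $K^b(\proj\Lambda)$ as a thick subcategory. The basic silting complexes form a poset $\silt\Lambda$, in which $U\geq U'$ means that $\Hom(U,U'[i])=0$ for all $i>0$. Over a symmetric algebra, silting complexes are tilting \cite{AI}. Such an algebra is \emph{tilting-discrete} if all the intervals between $\Lambda[n]$ and $\Lambda$ are finite.

\begin{theorem}[\cite{AIR,DIJ}]\label{thm:AIR}
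Let $\Lambda$ be an algebra.
\begin{enumerate}
\item The poset $\stautilt\Lambda$ is isomorphic to the poset of basic two-term silting complexes, which is the interval between $\Lambda[1]$ and $\Lambda$ in $\silt\Lambda$.
\item A two-term presilting complex is silting if it has as many non-isomorphic indecomposable summands as $\Lambda$.
\item If the mutation graph of $\stautilt\Lambda$ has a finite component, then it is connected.
\item $\Lambda$ is $\tau$-tilting finite if and only if it has only finitely many bricks up to isomorphism.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{GR,Ri1,Ai,AMN}]\label{thm:tree}
An algebra derived equivalent to a Brauer tree algebra with $e$ edges is Morita equivalent to a Brauer tree algebra with $e$ edges. Such an algebra is tilting-discrete and has $\binom{2e}{e}$ basic support $\tau$-tilting modules.
\end{theorem}

\subsection{Truncated skew polynomial extensions}
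The following fact goes back to \cite{HS,Ro2}.

\begin{lemma}\label{lem:rigid}
If a connected algebraic group $H$ acts on an algebra $\Lambda$ and $U$ is presilting, then ${}^hU\cong U$ for all $h\in H$.
\end{lemma}

\begin{proof}
Every self-extension of the complex $U$ splits degreewise. Hence it splits, because $\Hom(U,U[1])=0$. The orbit of $U$ in the variety of complexes of modules of the given dimensions is therefore open. So $\{h\mid {}^hU\cong U\}$ is an open subgroup of $H$.
\end{proof}

Let $\Lambda=N[y;\sigma]/(y^m)$, where $\sigma$ lies in a torus $\mathbb T_0$ of $\Aut(N)$. Then the torus $\mathbb T=\mathbb T_0\times k^\times$ acts on $\Lambda$: the first factor fixes $y$, and the second fixes $N$ and rescales $y$. In particular we regard $\sigma$ as an automorphism of $\Lambda$. The next proposition is a skew analogue of the reduction theorem of \cite{EJR}.

\begin{proposition}\label{prop:silt}
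In this situation, $\Ind=\Lambda\otimes_N-$ induces an isomorphism of posets $\silt N\to\silt\Lambda$ which commutes with the shift. For $T\in\silt N$ we have $\End(\Ind T)\cong\End(T)[y';\sigma']/(y'^m)$ for some automorphism $\sigma'$.
\end{proposition}

\begin{proof}
As complexes of $N$-modules, $Ny^j\otimes_NT\cong{}^{\sigma^{-j}}T$. By Lemma \ref{lem:rigid}, for silting complexes $T,T'$ we obtain
\[
\Hom_\Lambda(\Ind T,\Ind T'[i])=\bigoplus_{j=0}^{m-1}\Hom_N(T,Ny^j\otimes_NT'[i])\cong\Hom_N(T,T'[i])^{\oplus m}.
\]
Thus $\Ind$ preserves silting complexes, and it preserves and reflects the order. An isomorphism $T\to Ny\otimes_NT$ gives the element $y'$. Since $N\otimes_\Lambda\Ind T\cong T$ and $y$ is nilpotent, $\Ind$ preserves basic complexes and is injective.

Let $U\in\silt\Lambda$ and put $T=U/yU$. Lemma \ref{lem:rigid} gives ${}^\sigma U\cong U$, and hence ${}^\sigma T\cong T$. Let $U'$ be either $U$ or $\Ind T$. The complex $\Hom^\bullet_\Lambda(U,U')$ is filtered by the subcomplexes $\Hom^\bullet_\Lambda(U,y^jU')$, and each factor is quasi-isomorphic to $\Hom^\bullet_N(T,T)$.

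First take $U'=U$, and let $i$ be maximal with $\Hom_N(T,T[i])\neq0$. All factors are acyclic in degree $i+1$, so $\Hom_\Lambda(U,U[i])$ maps onto $\Hom_N(T,T[i])$. Hence $i\leq0$. As $T$ generates $K^b(\proj N)$, it is silting.

Now take $U'=\Ind T$. All factors are acyclic in degree $1$, so the identity of $T$ lifts to a morphism $U\to\Ind T$. Its cone is contractible modulo $y$, hence contractible. Thus $U\cong\Ind T$.
\end{proof}

\section{Preliminaries for modular representation theory}\label{sec:mod}

\subsection{Stable equivalences}
A stable equivalence of Morita type is an equivalence of stable categories given by a pair of bimodules which are projective on either side and are mutually inverse up to projective bimodules. A derived equivalence between symmetric algebras can be replaced by a standard one with the same effect on objects, and this induces a stable equivalence of Morita type \cite{Ri2}. We use three further results.

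\begin{theorem}[{Rouquier \cite[6.3]{Ro1}; see \cite[Theorem A.2]{L2}}]\label{thm:rouquier}
A block of $kG$ with defect group $C_p\times C_p$ is stably equivalent of Morita type to its Brauer correspondent.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{L1}}]\label{thm:linck}
A stable equivalence of Morita type between indecomposable nonsimple symmetric algebras which sends simple modules to simple modules is induced by a Morita equivalence.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.1]{Ri3}}]\label{thm:rickard}
Let $\Lambda$ be symmetric, and let $Y_1,\dots,Y_l$ generate $D^b(\Lambda)$. Suppose that $\Hom(Y_i,Y_j[t])=0$ for $t<0$ and $\dim\Hom(Y_i,Y_j)=\delta_{ij}$. Then there is a derived equivalence from $\Lambda$ to an algebra $\Lambda'$ which sends the $Y_i$ to the simple $\Lambda'$-modules.
\end{theorem}

\subsection{Blocks with normal defect groups}
By \cite{Ku}, a block with normal defect group $P$ is Morita equivalent to an algebra $A=k_\alpha[P\rtimes E]$. It is generated by $kP$ and $k_\alpha E=\bigoplus_{g\in E}k\tilde g$. For $H\leq E$ we write $A(H)$ for the subalgebra generated by $kP$ and $k_\alpha H$. If $H$ is normal, then conjugation by the $\tilde g$ gives an action of $E$ on the isomorphism classes of $A(H)$-modules.

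\begin{lemma}\label{lem:clifford}
Let $H\unlhd E$. Suppose that there are infinitely many non-isomorphic $A(H)$-bricks $M$ such that, for each $g\in E$, either ${}^gM\cong M$ or $\Hom(M,{}^gM)=0$. Then $A$ is $\tau$-tilting infinite.
\end{lemma}

\begin{proof}
By adjunction, $\End_A(A\otimes_{A(H)}M)$ is a twisted group algebra of the stabilizer of $M$ in $E/H$. This is a $p'$-group, so the algebra is semisimple. Hence each indecomposable summand of $A\otimes_{A(H)}M$ is a brick. Its restriction is a direct sum of conjugates of $M$, so it arises from only finitely many $M$. Apply Theorem \ref{thm:AIR}(4).
\end{proof}

For the rest of this subsection, $P\neq1$ and $E\leq\Aut(P)$ are abelian. Put $Z=Z(\alpha)$, so that $P=[P,Z]\times C_P(Z)$. Decompose the two factors into $E$-stable homocyclic groups, and diagonalize the action of $E$ on a complement of the square of the radical in the radical of each of their group algebras. As in \cite[Section 3]{HK}, this gives
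\[
kP=k[x_1,\dots,x_r]/(x_1^{m_1},\dots,x_r^{m_r}),\qquad \tilde gx_j=\chi_j(g)x_j\tilde g .
\]
Here $r$ is the rank of $P$, each $m_j>1$ is a power of $p$, and the $\chi_j$ are characters of $E$. We number the generators so that those belonging to $[P,Z]$ come first. Let $A_j$ be the subalgebra generated by $k_\alpha E$ and $x_1,\dots,x_j$. It is self-injective, and $A_r=A$.

\begin{lemma}\label{lem:tower}
Suppose that $[P,Z]$ is cyclic. Then $A_1$ is Morita equivalent to a Brauer tree algebra with $|Z|$ edges. For $j\geq2$ we have $A_j\cong A_{j-1}[y;\sigma]/(y^{m_j})$ with $\sigma$ toral.
\end{lemma}

\begin{proof}
The characters $\chi_j$ with $j\geq 2$ are trivial on $Z$. So $\chi_1$ is faithful on $Z$, and $|Z|$ divides $p-1$. The centre of $k_\alpha E$ is $k_\alpha Z$, so there are $|Z|$ simple $k_\alpha E$-modules, and tensoring with $\chi_1$ permutes them cyclically. The radical of $A_1$ is generated by $x_1$. Hence $A_1$ is Morita equivalent to the self-injective Nakayama algebra with $|Z|$ simple modules and Loewy length $m_1$. Since $m_1\equiv1\pmod{|Z|}$, this is the Brauer tree algebra of a star.

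Let $j\geq2$. Commutators in $k_\alpha E$ define a nondegenerate pairing on $E/Z$. So there is $g\in E$ with $\tilde h\tilde g=\chi_j(h)^{-1}\tilde g\tilde h$ for all $h\in E$. Then $y=x_j\tilde g$ commutes with $k_\alpha E$, and $yx_i=\chi_i(g)x_iy$ for $i<j$. Also $y^{m_j}=0$ and $A_{j-1}y^t=A_{j-1}x_j^t$ for all $t$. This is the required presentation, and $\sigma$ lies in the torus which rescales $x_1,\dots,x_{j-1}$.
\end{proof}

\subsection{Lemmas}
Let $N$ be self-injective and $m>1$ a power of $p$. We grade $N[y;\sigma]/(y^m)$ by placing $N$ in degree $0$ and $y$ in degree $1$. The degree shift of a graded module is given by $X\sh{1}_d=X_{d+1}$. For graded modules, the ungraded stable Hom space is the direct sum of the graded ones over all shifts.

The first lemma is a special case of Rouquier's results \cite{Ro2}. We include a proof.

\begin{lemma}\label{lem:grade}
Let $\Lambda$ and $\Gamma$ be as in Theorem \ref{thm:lift}, and let $M\otimes_\Lambda-$ be a stable equivalence of Morita type from $\Lambda$ to $\Gamma$. Let $X$ be an indecomposable $\Lambda$-module whose image is stably isomorphic to a simple module $S$. Then $X$ can be graded, and ${}^\sigma X\cong X$ as graded modules.
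\end{lemma}

\begin{proof}
Write $M\otimes_\Lambda X\cong S\oplus Q$ with $Q$ projective. Since $M$ is projective over $\Lambda$, the modules $L_t=M\otimes_\Lambda{}^tX$ for $t\in\mathbb T$ form a vector bundle of $\Gamma$-modules. They all have the same composition factors. As $Q$ is projective and injective, the spaces $\Hom(Q,L_t)$ and $\Hom(L_t,Q)$ also form vector bundles. Hence $Q$ is a summand of $L_t$ for all $t$ near $1$, and the complement must be $S$. So the subgroup $\{t\mid{}^tX\cong X\}$ contains a neighbourhood of $1$, and therefore equals $\mathbb T$.

Consider the algebraic group of pairs $(t,\varphi)\in k^\times\times GL(X)$ such that $\varphi$ is $N$-linear and $\varphi y=ty\varphi$. It maps onto $k^\times$, and hence so does one of its maximal tori. Thus it has a cocharacter $s\mapsto(s^n,\varphi_s)$ with $n>0$. This grades $X$ so that $N$ has degree $0$ and $y$ has degree $n$. Since $X$ is indecomposable, its degrees lie in one class modulo $n$, and we can rescale them.

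The grading of an indecomposable module is unique up to isomorphism and shift \cite{GG}. The modules ${}^\sigma X$ and $X$ are isomorphic and occupy the same degrees, so they are isomorphic as graded modules.
\end{proof}

We now turn to the untwisted algebra $\Pi=N\otimes_kK$, where $K=k[y]/(y^m)$. Let $\cD$ be the bounded derived category of graded $\Pi$-modules. Its quotient by the perfect complexes is the stable category $\cT$ of graded $\Pi$-modules \cite{Ri1}.

\begin{definition}
An object $X\in\cT$ is a \emph{graded stable brick} if $\End_\cT(X)=k$ and $\Hom_\cT(X,X\sh d)=0$ for all $d\neq0$.
\end{definition}

\begin{lemma}\label{lem:onedegree}
Let the graded $\Pi$-module $X$ be a graded stable brick. Then the $N$-module $X_d$ is nonprojective for at most one $d$.
\end{lemma}

\begin{proof}
Since $m$ is a power of $p$, the algebra $K$ is a Hopf algebra with $y$ primitive. For a graded $K$-module $J$, we let $y$ act on $X\otimes_kJ$ as $y\otimes1+1\otimes y$.

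We first show that the sequence
\begin{equation}\label{eq:ext}
0\to X\sh{-1}\to X\otimes_kK/y^2K\to X\to0
\end{equation}
does not split. A splitting $x\mapsto x\otimes1+\nabla x\otimes y$ would give an $N$-linear map $\nabla\colon X\to X$ with $\nabla y-y\nabla=1$. The morphism $y\colon X\to X\sh1$ is zero in $\cT$. So it factors as $X\xrightarrow{u}Q\otimes_kK\xrightarrow{v}X$ for some projective $N$-module $Q$, where we now forget degrees. The operator $\partial=1\otimes d/dy$ on $Q\otimes_kK$ satisfies $\partial y-y\partial=1$. Hence $\nabla v-v\partial$ and $\partial u-u\nabla$ are $\Pi$-linear, and
\[
1=\nabla vu-vu\nabla=(\nabla v-v\partial)u+v(\partial u-u\nabla)
\]
factors through a projective module. This contradicts $\End_\cT(X)=k$.

The module $X\otimes_kK$ is filtered by the submodules $X\otimes_ky^jK$, with factors $X\sh{-j}$ for $0\leq j<m$. Only the factor with $j=d$ receives a nonzero morphism from $X\sh{-d}$ in $\cT$. So $\Hom_\cT(X\sh{-d},X\otimes_kK)$ is zero unless $0\leq d<m$, and it has dimension at most one.

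Suppose that $0\leq d\leq m-2$. Any morphism $X\sh{-d}\to X\otimes_kK$ lifts to $X\otimes_ky^dK$. If the composite of this lift with the projection to $X\sh{-d}$ were nonzero, it would be invertible. Projecting to $X\otimes_ky^dK/y^{d+2}K$ would then split a shift of \eqref{eq:ext} in $\cT$, and hence as a sequence of modules. So the composite is zero. The morphism therefore lifts to $X\otimes_ky^{d+1}K$, and it vanishes.

It follows that the ungraded space $\sHom_\Pi(X,X\otimes_kK)$ has dimension at most one. By the tensor identity for Hopf algebras, $X\otimes_kK\cong\Pi\otimes_NX$, and this module is also coinduced from $N$. So by adjunction $\dim\sEnd_N(X)\leq1$. Since $X=\bigoplus_dX_d$ as an $N$-module, the lemma follows.
\end{proof}

An object $Y\in\cD$ has components $Y_d\in D^b(N)$, linked by morphisms $y\colon Y_d\to Y_{d+1}$. We regard $W\in D^b(N)$ as an object of $\cD$ concentrated in degree $0$. For $0\leq c-a<m$, let $W_{[a,c]}$ be the object with a copy of $W$ in each degree from $a$ to $c$, on which $y$ acts by identity maps. There are adjunctions
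\begin{equation}\label{eq:adj}
\begin{split}
\Hom_\cD(W_{[d,d+m-1]},Y)&\cong\Hom_N(W,Y_d),\\
\Hom_\cD(Y,W_{[d,d+m-1]})&\cong\Hom_N(Y_{d+m-1},W).
\end{split}
\end{equation}
Here and below $\Hom_N$ is taken in $D^b(N)$. If $W$ is perfect, then so is $W_{[d,d+m-1]}$. The next lemma is a window argument in the style of Happel and Orlov \cite{Ha,Or}.

\begin{lemma}\label{lem:window}
Let $Y,Y'\in\cD$ satisfy $Y_d=0$ for $d>h$ and $Y'_d=0$ for $d<l$. A morphism $Y\to Y'$ which vanishes in $\cT$ factors through a bounded complex of projective modules generated in degrees between $l$ and $h-m+1$. In particular, $\Hom_\cD(Y,Y')\to\Hom_\cT(Y,Y')$ is injective if $h-m+1<l$.
\end{lemma}

\begin{proof}
The morphism factors through a bounded complex $U$ of graded projective modules. Let $U_{\leq d}$ be the subcomplex generated by the elements of degree at most $d$. Each $U_{\leq d}/U_{\leq d-1}$ has the form $Q_{[d,d+m-1]}$ with $Q\in K^b(\proj N)$. By \eqref{eq:adj} we have $\Hom_\cD(U_{\leq l-1},Y')=0$, so we may replace $U$ by $U/U_{\leq l-1}$. Again by \eqref{eq:adj}, we have $\Hom_\cD(Y,U/U_{\leq h-m+1})=0$. So we may then replace $U$ by $U_{\leq h-m+1}$.
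\end{proof}

\begin{proposition}\label{prop:key}
Every graded stable brick is isomorphic in $\cT$ to $W\sh d$ for some $W\in D^b(N)$ and some integer $d$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:onedegree}, after a shift we may represent the brick by an object $Y\in\cD$ such that $Y_d$ is perfect for all $d\neq0$.

If the lowest degree $l$ of $Y$ is negative, we replace $Y$ by the cone of the morphism $(Y_l)_{[l,l+m-1]}\to Y$ given by \eqref{eq:adj}. This raises the lowest degree. Once there are no negative degrees, suppose that the highest degree $h$ is at least $m-1$. We then replace $Y$ by the cocone of $Y\to(Y_h)_{[h-m+1,h]}$. This lowers the highest degree and creates no negative degrees. Neither operation changes the image of $Y$ in $\cT$, and both keep $Y_d$ perfect for $d\neq0$. So we may assume that $Y$ is a complex of modules concentrated in the degrees $0,\dots,m-2$. For $m=2$ we are done, so let $m\geq3$.

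By Lemma \ref{lem:window} we have $\End_\cD(Y)=k$. Moreover, $y\colon Y\to Y\sh1$ vanishes in $\cT$, so it factors through $Q_{[-1,m-2]}$ for some $Q\in K^b(\proj N)$. By \eqref{eq:adj}, this factorization is given by morphisms $Y_{m-2}\to Q\to Y_0$. Let $\varphi$ be their composite. Taking components, we find
\begin{equation}\label{eq:y}
y=y^{d+1}\,\varphi\,y^{m-2-d}\colon Y_d\to Y_{d+1}\qquad(0\leq d\leq m-3).
\end{equation}
Put $\psi=y^{m-2}\colon Y_0\to Y_{m-2}$. The case $d=0$ of \eqref{eq:y} says that $y=y\varphi\psi$ on $Y_0$. Hence $\psi=\psi\varphi\psi$.

We now construct morphisms in the derived category of graded modules concentrated in the degrees $0,\dots,m-2$, and regard them as morphisms of $\cD$. In that category we have
\[
\Hom(W_{[0,m-2]},Y)\cong\Hom_N(W,Y_0),\qquad\Hom(Y,W_{[0,h]})\cong\Hom_N(Y_h,W)
\]
for $0\leq h\leq m-2$.

Suppose first that $\psi\neq0$. The identity of $Y_0$ and the morphism $\varphi$ give morphisms
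\[
Y\xrightarrow{\ v\ }(Y_0)_{[0,m-2]}\xrightarrow{\ u\ }Y,\qquad v_d=\varphi y^{m-2-d},\quad u_d=y^d .
\]
The component of $uv$ in degree $m-2$ is $\psi\varphi\neq0$, so $uv$ is invertible. Hence each $u_d$ is a split epimorphism, and $\varphi\psi$ is invertible. The latter shows that each $u_d$ is also a split monomorphism, so $u$ is an isomorphism. It also shows that $Y_0$ is a summand of $Q$, and so is perfect. The triangle
\[
Y_0\sh{1-m}\to(Y_0)_{[0,m-1]}\to(Y_0)_{[0,m-2]}\to
\]
now gives $Y\cong Y_0[1]\sh{1-m}$ in $\cT$.

Suppose next that $\psi=0$. Then $y$ vanishes on $Y_0$, and so by \eqref{eq:y} it vanishes on every $Y_d$. Let $h$ be the highest degree of $Y$, and put $W=Y_h$. We may assume that $h>0$. Consider the triangle $W\sh{-h}\to W_{[0,h]}\to W_{[0,h-1]}\to$. The identity of $W$ gives a morphism $Y\to W_{[0,h]}$. Its composite to $W_{[0,h-1]}$ corresponds to $y\colon Y_{h-1}\to Y_h$, which is zero. So it lifts to a morphism $Y\to W\sh{-h}$ which is invertible in degree $h$. Composing with the natural morphism $W\sh{-h}\to Y$, we get a nonzero, hence invertible, endomorphism of $Y$. Therefore $Y\cong W\sh{-h}$.
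\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $F$ be the stable equivalence, taken from $\Lambda$ to $\Gamma$. Let $X_1,\dots,X_l$ be the indecomposable $\Lambda$-modules which correspond to the simple $\Gamma$-modules $S_1,\dots,S_l$. By Lemma \ref{lem:grade} they can be graded, and ${}^\sigma X_i\cong X_i$. Since $\dim\sHom_\Gamma(S_i,S_j)=\delta_{ij}$, the graded stable Hom space from $X_i$ to $X_j\sh d$ is $k$ if $i=j$ and $d=0$, and it is zero otherwise.

The objects $X_i\sh d$ generate the stable category of graded $\Lambda$-modules. To see this, let $X$ be a nonzero object, and use induction on the length of the nonprojective part $L$ of $F(X)$. As $L$ has a simple quotient, there is a nonzero graded stable morphism $X\to X_i\sh d$ for some $i$ and $d$. It corresponds to a surjection $L\to S_i$. Its cocone corresponds to the kernel, which is shorter than $L$.

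\emph{Step 1: removing the twist.} For a graded $\Lambda$-module $X$, let $X^\flat$ be the same graded space with the same action of $y$, but with $a\in N$ acting on $X_d$ as $\sigma^d(a)$. This is an equivalence from graded $\Lambda$-modules to graded $\Pi$-modules, an instance of Zhang's twisting \cite{Zh}. It commutes with twisting by $\sigma$, and $X^\flat\sh1=(({}^\sigma X)\sh1)^\flat$. Hence $X_i^\flat\sh d\cong(X_i\sh d)^\flat$ for all $d$.

Thus each $X_i^\flat$ is a graded stable brick. By Proposition \ref{prop:key}, after shifting the gradings we have $X_i^\flat\cong Y_i$ in $\cT$ for some $Y_i\in D^b(N)$. The objects $Y_i\sh d$ generate $\cT$, and
\begin{equation}\label{eq:orth}
\dim\Hom_\cT(Y_i,Y_j\sh d)=\delta_{ij}\delta_{d0}.
\end{equation}
The functor $\flat$ does not change modules concentrated in degree $0$. So $X_i\cong Y_i$ in the stable category of $\Lambda$, where $y$ acts as zero on $Y_i$.

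\emph{Step 2: the $Y_i$ generate $D^b(N)$.} To a graded $\Pi$-module $X$ we attach the bounded complex of $N$-modules
\[
c(X)=\bigl(\cdots\to X_{1-m}\xrightarrow{y^{m-1}}X_0\xrightarrow{\ y\ }X_1\xrightarrow{y^{m-1}}X_m\xrightarrow{\ y\ }X_{m+1}\to\cdots\bigr),
\]
with $X_0$ in cohomological degree $0$. This is the contraction of an $m$-complex \cite{Ka}. It is exact in $X$, and it is acyclic if $X$ is projective. Taking total complexes, we obtain a triangle functor $c\colon\cT\to D^b(N)$.

For $W\in D^b(N)$ we have $c(W)\cong W$, and each $c(W\sh d)$ is either zero or a shift of $W$. Since the $Y_i\sh d$ generate $\cT$, the $Y_i$ generate $D^b(N)$. Applying $c$ to the isomorphism ${}^\sigma Y_i\cong Y_i$ in $\cT$, we also get ${}^\sigma Y_i\cong Y_i$ in $D^b(N)$.

\emph{Step 3: morphisms between the $Y_i$.} For $s\geq0$ the space $\Ext^s_K(k,k)$ is one-dimensional. It consists of graded extensions of $k$ by $k\sh{-d_s}$, where $(d_0,d_1,d_2,d_3,\dots)=(0,1,m,m+1,\dots)$. The K\"unneth formula gives
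\begin{equation}\label{eq:kunneth}
\Hom_\cD(Y_i,Y_j\sh{-d}[t])\cong\bigoplus_{s\,:\,d_s=d}\Hom_N(Y_i,Y_j[t-s]).
\end{equation}
Take $t=0$ and $d=d_s$. By Lemma \ref{lem:window}, the left side embeds in $\Hom_\cT(Y_i,Y_j\sh{-d_s})$. So \eqref{eq:orth} shows that
\[
\Hom_N(Y_i,Y_j[-s])=0\quad(s>0),\qquad\dim\Hom_N(Y_i,Y_j)=\delta_{ij}.
\]

\emph{Step 4: the derived equivalence.} Now regard the $Y_i$ as complexes of $\Lambda$-modules. Since ${}^\sigma Y_j\cong Y_j$, we have $(Y_j\sh d)^\flat\cong Y_j\sh d$. Summing \eqref{eq:kunneth} over all $d$, we obtain
\[
\Hom_{D^b(\Lambda)}(Y_i,Y_j[t])\cong\bigoplus_{s\geq0}\Hom_N(Y_i,Y_j[t-s]).
\]
By Step 3, this is zero for $t<0$ and has dimension $\delta_{ij}$ for $t=0$. Every simple $\Lambda$-module is annihilated by $y$. So the $Y_i$ generate $D^b(\Lambda)$ by Step 2.

Theorem \ref{thm:rickard} gives a derived equivalence $\Phi$ from $\Lambda$ to an algebra $\Lambda'$ which sends the $Y_i$ to the simple modules. We may take $\Phi$ to be standard, and we let $\overline\Phi$ be the induced stable equivalence of Morita type. The algebra $\Lambda'$ is indecomposable, nonsimple and symmetric, and $\overline\Phi F^{-1}$ sends simple modules to simple modules. By Theorem \ref{thm:linck}, it is induced by a Morita equivalence $\Psi$. Hence $F$ is induced by $\Psi^{-1}\Phi$.
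\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(1)]
Put $Z=Z(\alpha)$. If $[P,Z]$ is cyclic, then Lemma \ref{lem:tower} and Proposition \ref{prop:silt} give $\stautilt A\cong\stautilt A_1$. This poset is finite by Theorem \ref{thm:tree}.

Suppose that $[P,Z]$ is not cyclic. The algebra $k_\alpha Z$ is commutative, so $A(Z)\cong k[P\rtimes Z]$. By Proposition \ref{prop:HK}, it has infinitely many basic two-term silting complexes $T$. Conjugation by $\tilde g$ fixes $k_\alpha Z$ and rescales the $x_j$, so it is a toral automorphism of $A(Z)$. By Lemma \ref{lem:rigid}, the restriction of $A\otimes_{A(Z)}T$ is therefore a direct sum of copies of $T$. By adjunction, $A\otimes_{A(Z)}T$ is a two-term silting complex, and its additive closure determines $T$. Hence $A$ is $\tau$-tilting infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(2)]
The exceptional algebra is $\tau$-tilting finite by Example \ref{ex:exotic} below. We prove that all the others are infinite.

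Let $V$ be an $E$-stable complement of the square of the radical in the radical of $kP$. Then $kP=k[x,y]/(x^p,y^p)$ for any basis $x,y$ of $V$. Put $H=E\cap SL(V)$. The group $E/H$ is cyclic and $E$ is nonabelian, so $H$ is not central in $E$. In particular $|H|\geq3$. The Sylow subgroups of $H$ are cyclic or generalized quaternion, so $\alpha$ is trivial on $H$ and $A(H)\cong k[P\rtimes H]$. The quiver of $A(H)$ is the double of the McKay graph $\Delta$ of $(H,V)$, which is an extended Dynkin diagram. The group $E$ acts on $\Delta$, and $H$ acts trivially.

\emph{Case 1: $\Delta$ is a tree, and $E$ preserves its two-colouring.} Divide $A(H)$ by the square of its radical and by the arrows which start at vertices of one fixed colour. This ideal is $E$-stable, and the quotient is a tame hereditary algebra. Its simple regular modules form an infinite set of pairwise Hom-orthogonal bricks, and this set is stable under $E$. So Lemma \ref{lem:clifford} applies.

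In the remaining cases we use a cyclic subgroup $C\unlhd E$ of order $n\geq3$ contained in $H$. Choose $x$ and $y$ to be eigenvectors of $C$. The quiver of $A(C)$ has vertex set $\mathbb Z/n$, with arrows $x\colon i\to i+1$ and $y\colon i\to i-1$. An element of $E$ acts on this $n$-gon as a reflection if it interchanges $kx$ and $ky$, and as a rotation otherwise. We claim that $C$ can be chosen so that $E$ acts through a group generated by one reflection $\rho$.

If $H$ is cyclic, take $C=H$. The image of $E$ is cyclic. It contains a reflection because $H$ is not central, so it has order two.

Otherwise $\Delta$ is a tree, and some element of $E$ interchanges the colours. This element fixes no vertex, so $\Delta=\widetilde D_{n+2}$ with $n\geq3$ odd. Then $H$ is binary dihedral of order $4n$, and we take $C=[H,H]$. The image of $H$ is generated by a reflection of the $n$-gon, which has exactly one fixed vertex. Since $H$ is normal, $E$ fixes that vertex too. This proves the claim.

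\emph{Case 2: $E$ acts on the $n$-gon through $\langle\rho\rangle$.} The reflection $\rho$ maps at most two edges to themselves; we call these \emph{flipped}. The other edges form two paths interchanged by $\rho$. Orient one of these paths alternately, and give the other the mirror orientation. Orient the flipped edges arbitrarily, except that if there are two of them, their heads should lie on different paths. In the resulting orientation $\Omega$, every directed path has length at most $2$, unless $n=4$ and two edges are flipped. In that case the maximal length is $3$.

Suppose that this last case occurs with $p=3$. Then $C=H$ has order $4$ and index $2$ in $E$, and $E\cong D_8$. Moreover $\rho$ fixes no character of $k_\alpha H$, so $\alpha$ is nontrivial. This is the excluded algebra. We may thus assume that $\Omega$ has no directed path of length $p$.

For $t\in k^\times$, let $M_t$ have a copy of $k$ at each vertex. Let one arrow of $\Omega$ act as $t$, the other arrows of $\Omega$ as $1$, and the opposite arrows as $0$. Then $xy$, $yx$, $x^p$ and $y^p$ act as zero, so $M_t$ is an $A(C)$-module. The $M_t$ are pairwise non-isomorphic bricks.

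A conjugate ${}^gM_t$ is a module of the same kind, for the orientation $\Omega$ or $\rho\Omega$. Let $f\colon M_t\to{}^gM_t$ be a homomorphism. If an edge has the same direction in both modules, then $f$ vanishes at both of its ends or at neither. If an edge is reversed, then $f$ vanishes at its head in $\Omega$. So if no edge is reversed, $f$ is zero or invertible. Otherwise the reversed edges are exactly the flipped ones. Each component of their complement contains the head of one of them, and hence $f=0$. Lemma \ref{lem:clifford} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
The block $b$ is Morita equivalent to $A=k_\alpha[P\rtimes E]$, and $[P,Z(\alpha)]$ is cyclic by Theorem \ref{thm:class}(1). Since $P$ has rank $r\geq2$, Lemma \ref{lem:tower} shows that Theorem \ref{thm:lift} applies to $A=A_r$. So $B$ is derived equivalent to $A$. Hence $B$ is Morita equivalent to $\End(U)^{\mathrm{op}}$ for some $U\in\silt A$.

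Applying Proposition \ref{prop:silt} to the chain $A_1\subset\dots\subset A_r$, we get $\silt A_1\cong\silt A$. In particular $U\cong A\otimes_{A_1}T$ for a tilting complex $T$ over $A_1$. By Theorem \ref{thm:tree}, the basic algebra $\Gamma_0=\End(T)^{\mathrm{op}}$ is a Brauer tree algebra with $e$ edges. The composite isomorphism
\[
\silt\Gamma_0\cong\silt A_1\cong\silt A\cong\silt B
\]
commutes with the shift and sends $\Gamma_0$ to the basic projective generator of $B$. Assertion (3) now follows from Theorems \ref{thm:AIR}(1) and \ref{thm:tree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:broue}]
The group $E$ is abelian by Theorem \ref{thm:class}(2). The blocks $B$ and $b$ are stably equivalent of Morita type by Theorem \ref{thm:rouquier}. So Corollary \ref{cor:rank} gives (1) and (3). In its proof we now have $A=A_1[y;\sigma]/(y^p)$, and (2) follows from the last assertion of Proposition \ref{prop:silt}.
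\end{proof}

\section{Applications and Examples}\label{sec:ex}

\begin{example}
Let $p\geq5$, and let $D$ be the dihedral group of order $2p$. Write $\epsilon$ for the surjections from the symmetric group $S_p$ and from $D$ onto $\mathbb Z/2$. Let $G$ be the central extension of $S_p\times D$ by a group $\langle z\rangle$ of order $2$ defined by the cocycle
\[
\bigl((g,h),(g',h')\bigr)\mapsto z^{\epsilon(h)\epsilon(g')}.
\]
A Sylow $p$-subgroup $P$ of $G$ is isomorphic to $C_p\times C_p$, and $C_G(P)=P\times\langle z\rangle$. So $G$ has two blocks of maximal defect: the principal block, and a block $B$ on which $z$ acts as $-1$. Both have inertial quotient $E=C_{p-1}\times C_2$ and hyperfocal subgroup $P$. Since $G$ has no quotient of order $p$, the theorem of \cite{KK} applies to neither.

The Brauer correspondent of the principal block is $\tau$-tilting infinite by Proposition \ref{prop:HK}. On the other hand, a generator of $C_{p-1}\leq S_p$ is an odd permutation. So for $B$ we have $Z(\alpha)=C_{(p-1)/2}\times1$, and $[P,Z(\alpha)]$ has order $p$. Theorems \ref{thm:broue} and \ref{thm:class} show that $B$ is tilting-discrete and that
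\[
\#\stautilt B=\binom{p-1}{(p-1)/2}.
\]
\end{example}

\begin{example}\label{ex:exotic}
Let $p=3$, $P=C_3\times C_3$ and $E=D_8$, with $\alpha$ nontrivial. We show that $A=k_\alpha[P\rtimes E]$ has exactly ten basic support $\tau$-tilting modules. A Brauer tree algebra with two edges has six, so this poset is of a different kind.

The group $H=E\cap SL(V)$ is cyclic of order $4$. Number the primitive idempotents of $k_\alpha H$ so that $xe_i=e_{i+1}x$ and $ye_i=e_{i-1}y$. Let $s$ be the lift of an element of $E\setminus H$. Conjugation by $s$ interchanges $kx$ and $ky$. It fixes no $e_i$, since otherwise $k_\alpha E$ would have a one-dimensional module. So we may assume that it interchanges $e_0$ with $e_1$, and $e_2$ with $e_3$. The indecomposable projective modules are then $Ae_0$ and $Ae_2$.

The algebra $e_0Ae_0$ is generated by $\varepsilon=yse_0$, and $e_2Ae_2$ is generated by $\varepsilon'=yse_2$. The bimodule $e_2Ae_0$ has the basis $xse_0$, $x^2e_0$, $y^2e_0$, $x^2yse_0$. Put $a=xse_0$. Up to nonzero scalars, these four elements are
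\[
a,\qquad a\varepsilon,\qquad\varepsilon'a,\qquad a\varepsilon^2=\varepsilon'^2a .
\]
The element $\varepsilon'a\varepsilon$ is a multiple of $y^3se_0$, so it is zero. Write $Q=Ae_2$ and $Q'=Ae_0$, with homomorphisms acting by right multiplication. Consider the two-term complexes
\[
U=\bigl(Q\xrightarrow{(a,\ \varepsilon'a)}Q'^{\oplus2}\bigr),\qquad W=\bigl(Q\xrightarrow{a}Q'\bigr),\qquad U'=\bigl(Q^{\oplus2}\xrightarrow{(a,\ a\varepsilon)}Q'\bigr).
\]

The elements $a$ and $\varepsilon'a$ generate $e_2Ae_0$ as a right module. Hence $\Hom(U,Y[1])=0$ for $Y=Q'$, $U$ and $W$. We also have $\Hom(W,W[1])=0$, because $e_2Ae_0=a\,e_0Ae_0+e_2Ae_2\,a$. Finally, $\Hom(W,U[1])$ is the quotient of $(e_2Ae_0/a\,e_0Ae_0)^{\oplus2}=(k\,\varepsilon'a)^{\oplus2}$ by the left multiples of $(a,\varepsilon'a)$. The multiples by $1$ and by $\varepsilon'$ give $(0,\varepsilon'a)$ and $(\varepsilon'a,0)$, so this space is zero as well. The dual computation applies to $U'$.

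By Theorem \ref{thm:AIR}(2), the complexes
\[
Q'\oplus U,\qquad U\oplus W,\qquad W\oplus U',\qquad U'\oplus Q[1]
\]
are silting. Interchanging $e_0$ and $e_2$ gives four more. Together with $Q\oplus Q'$ and its shift, they form a cycle of length ten in the mutation graph, in which every vertex has exactly two neighbours. By Theorem \ref{thm:AIR}(3), there are no others.
\end{example}

\begin{thebibliography}{99}

\bibitem{AIR} T. Adachi, O. Iyama and I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem{Ai} T. Aihara, \emph{Tilting-connected symmetric algebras}, Algebr. Represent. Theory \textbf{16} (2013).

\bibitem{AI} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) \textbf{85} (2012).

\bibitem{As} H. Asashiba, \emph{On a lift of an individual stable equivalence to a standard derived equivalence for representation-finite self-injective algebras}, Algebr. Represent. Theory \textbf{6} (2003).

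\bibitem{AMN} H. Asashiba, Y. Mizuno and K. Nakashima, \emph{Simplicial complexes and tilting theory for Brauer tree algebras}, J. Algebra \textbf{551} (2020).

\bibitem{BKL} D. J. Benson, R. Kessar and M. Linckelmann, \emph{On blocks of defect two and one simple module, and Lie algebra structure of $HH^1$}, arXiv:1604.04437.

\bibitem{Br} M. Brou\'e, \emph{Isom\'etries parfaites, types de blocs, cat\'egories d\'eriv\'ees}, Ast\'erisque \textbf{181--182} (1990).

\bibitem{DIJ} L. Demonet, O. Iyama and G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019).

\bibitem{EJR} F. Eisele, G. Janssens and T. Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. \textbf{290} (2018).

\bibitem{GR} P. Gabriel and C. Riedtmann, \emph{Group representations without groups}, Comment. Math. Helv. \textbf{54} (1979).

\bibitem{GG} R. Gordon and E. L. Green, \emph{Graded Artin algebras}, J. Algebra \textbf{76} (1982).

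\bibitem{Ha} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, Cambridge University Press, 1988.

\bibitem{HK} N. Hiramae and Y. Kozakai, \emph{$\tau$-Tilting finiteness of group algebras of semidirect products of abelian $p$-groups and abelian $p'$-groups}, arXiv:2405.10021.

\bibitem{HX} W. Hu and C. Xi, \emph{Derived equivalences and stable equivalences of Morita type, II}, Rev. Mat. Iberoam. \textbf{34} (2018).

\bibitem{HZZ} X. Hu, K. Zhang and Y. Zhou, \emph{Hyperfocal subalgebras of hyperfocal abelian Frobenius blocks}, arXiv:2602.20613.

\bibitem{HS} B. Huisgen-Zimmermann and M. Saor\'in, \emph{Geometry of chain complexes and outer automorphisms under derived equivalence}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem{JZZ} F. Jiang, K. Zhang and Y. Zhou, \emph{Blocks with a single automorphism orbit of irreducible Brauer characters}, arXiv:2604.09161.

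\bibitem{Ka} M. Kapranov, \emph{On the $q$-analog of homological algebra}, arXiv:q-alg/9611005.

\bibitem{Ke} R. Kessar, \emph{On blocks stably equivalent to a quantum complete intersection of dimension $9$ in characteristic $3$ and a case of the abelian defect group conjecture}, arXiv:1012.0534.

\bibitem{KL} R. Kessar and M. Linckelmann, \emph{On stable equivalences and blocks with one simple module}, J. Algebra \textbf{323} (2010).

\bibitem{KK} R. Koshio and Y. Kozakai, \emph{On support $\tau$-tilting modules over blocks covering cyclic blocks}, arXiv preprint, 2020.

\bibitem{Ku} B. K\"ulshammer, \emph{Crossed products and blocks with normal defect groups}, Comm. Algebra \textbf{13} (1985).

\bibitem{LCLX} N. Li, P. Chen, Y. Liu and B. Xing, \emph{Classification of Brauer graph algebras under stable equivalence of Morita type}, arXiv:2608.22715.

\bibitem{L1} M. Linckelmann, \emph{Stable equivalences of Morita type for self-injective algebras and $p$-groups}, Math. Z. \textbf{223} (1996).

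\bibitem{L2} M. Linckelmann, \emph{Trivial source bimodule rings for blocks and $p$-permutation equivalences}, Trans. Amer. Math. Soc. \textbf{361} (2009).

\bibitem{Ok} T. Okuyama, \emph{Some examples of derived equivalent blocks of finite groups}, preprint.

\bibitem{OA} OpenAI, \emph{The blockwise Alperin weight conjecture}, preprint, 2026.

\bibitem{Or} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. \textbf{270}, Birkh\"auser, 2009.

\bibitem{Ri1} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra \textbf{61} (1989).

\bibitem{Ri2} J. Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. (2) \textbf{43} (1991).

\bibitem{Ri3} J. Rickard, \emph{Equivalences of derived categories for symmetric algebras}, J. Algebra \textbf{257} (2002).

\bibitem{Ro1} R. Rouquier, \emph{Block theory via stable and Rickard equivalences}, in: Modular representation theory of finite groups, de Gruyter, 2001.

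\bibitem{Ro2} R. Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu \textbf{10} (2011).

\bibitem{Zh} J. J. Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. (3) \textbf{72} (1996).

\end{thebibliography}

\end{document}
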